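\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\P{\mathbf{P}}
\def\b{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\e{\varepsilon}
\def\DN{{D\!N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Remainder Estimates for the Magnetic Laplacian\\ with a Vanishing Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet, Neumann and Dirichlet-to-Neumann ground state energies of $(D+\beta\A)^2$ in a bounded domain, for a magnetic field whose highest order of vanishing is $\kappa$. Let $\e=\beta^{-1/(\kappa+2)}$. Z.~Shen found the leading terms as $\beta\to\infty$, with relative errors $\e^{2/(\kappa+4)}$ and $\e^{1/(\kappa+4)}$. We remove his assumptions on invariant subspaces and reduce the relative error to $\e^{2/3}$, for all three problems, all $\kappa\ge0$ and all dimensions. For $\kappa\ge1$ and a $C^{2,1}$ boundary, the error from below is $O(\e)$, and the Dirichlet-to-Neumann energy differs from its leading term by a bounded amount. Examples show that the exponents are optimal for each $\kappa\ge1$ and each dimension, and that the remaining assumptions on the field cannot be omitted.

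\medskip
\noindent{\it Keywords.} Magnetic Laplacian; Ground State Energy; Remainder Estimate; G\aa rding Inequality.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35P15, 81Q20.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^d$, $d\ge2$, and let $D=-i\nabla$. We regard a magnetic potential $\A\in C^\infty(\R^d;\R^d)$ as a one-form, with magnetic field $\B=d\A$. The operator $(D+\A)^2$ has a Dirichlet, a Neumann and a Dirichlet-to-Neumann ground state energy,
\begin{equation}
\begin{gathered}
\lambda^D(\A,\Omega)=\inf_{H_0^1(\Omega)}\frac{\int_\Omega|(D+\A)\psi|^2}{\int_\Omega|\psi|^2},\qquad
\lambda^N(\A,\Omega)=\inf_{H^1(\Omega)}\frac{\int_\Omega|(D+\A)\psi|^2}{\int_\Omega|\psi|^2},\\
\lambda^\DN(\A,\Omega)=\inf_{H^1(\Omega)}\frac{\int_\Omega|(D+\A)\psi|^2}{\int_{\partial\Omega}|\psi|^2}.
\end{gathered}
\end{equation}
In an unbounded domain we use test functions of bounded support, and in $\R^d$ we omit the superscript. Our subject is the error made when $\lambda^\#(\beta\A,\Omega)$, $\#\in\{D,N,\DN\}$, is replaced by its leading term as $\beta\to\infty$.

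Fields without zeros are treated in \cite{HM96,HM01,HM04,BDP} and, for the Dirichlet-to-Neumann operator, in \cite{HKN}. Montgomery \cite{Mont} considered a planar field vanishing on a curve, and Helffer and Mohamed \cite{HM96} considered higher-order vanishing at interior points and on interior submanifolds. Planar zero curves that reach the boundary or cross each other were studied in \cite{PK,Miq,DMR}. The closest work to ours is that of Shen \cite{Shen}, which covers the three problems in all dimensions and for all orders of vanishing. We recall its setting.

Let $\kappa(x)$ be the order of vanishing of $\B$ at $x$. Put $\kappa_*=\sup_{\overline\Omega}\kappa(x)$ and $\kappa_0=\sup_{\partial\Omega}\kappa(x)$. When these numbers are finite, let
$$
\Gamma_*=\{x\in\overline\Omega:\kappa(x)=\kappa_*\},\qquad \Gamma_0=\{x\in\partial\Omega:\kappa(x)=\kappa_0\},
$$
and write $\Gamma_1=\Gamma_*\cap\Omega$, $\Gamma_2=\Gamma_*\cap\partial\Omega$. Let $\P_y$ be the homogeneous part of degree $\kappa(y)$ in the Taylor series of $\B(y+\cdot)$, and let $\A_y$ be a homogeneous polynomial potential for $\P_y$. For $y\in\partial\Omega$ with outward normal $n(y)$, put $\mathbb H_y=\{x:\langle x,n(y)\rangle<0\}$. The leading coefficients are
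\begin{equation}\label{Theta}
\begin{aligned}
\Theta_\#&=\min\Big\{\inf_{y\in\Gamma_1}\lambda(\A_y,\R^d),\ \inf_{y\in\Gamma_2}\lambda^\#(\A_y,\mathbb H_y)\Big\},\qquad \#=D,N,\\
\Theta_\DN&=\inf_{y\in\Gamma_0}\lambda^\DN(\A_y,\mathbb H_y).
\end{aligned}
\end{equation}
For a $C^{1,1}$ domain, Theorems 8.6 and 8.8 of \cite{Shen} state that
\begin{gather}
\lambda^\#(\beta\A,\Omega)=\Theta_\#\beta^{\frac2{\kappa_*+2}}+O\big(\beta^{\frac1{\kappa_*+2}+\frac1{\kappa_*+4}}\big),\qquad\#=D,N,\label{old1}\\
-C\beta^{\frac{\kappa_0+3}{(\kappa_0+2)(\kappa_0+4)}}\le\lambda^\DN(\beta\A,\Omega)-\Theta_\DN\beta^{\frac1{\kappa_0+2}}\le C\beta^{\frac1{\kappa_0+4}}.\label{old2}
\end{gather}
The hypotheses for \eqref{old1} include
\begin{align}
\sum_{|\alpha|\le\kappa_*-1}|\partial^\alpha\B(x)|&\ge c\dist(x,\Gamma_*)&&\text{for }x\in\overline\Omega,\label{H1}\\
\dist(y,\partial\Omega)&\ge c\dist(y,\Gamma_2)&&\text{for }y\in\Gamma_1,\label{H2}
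\end{align}
where \eqref{H2} is void if $\Gamma_2=\emptyset$. Those for \eqref{old2} include
\begin{equation}\label{H3}
\sum_{|\alpha|\le\kappa_0-1}|\partial^\alpha\B(x)|\ge c\dist(x,\Gamma_0)\qquad\text{for }x\in\partial\Omega.
\end{equation}
Both theorems also require that $\P_y$ be uniformly non-degenerate across its subspace of translation invariance, and that this subspace be uniformly transversal to $\partial\Omega$. For \eqref{old1} there is a further condition on the way $\Gamma_1$ approaches $\partial\Omega$. We shall assume only \eqref{H1}--\eqref{H3}, which hold trivially for a field without zeros.

\begin{thm}\label{main1}
Let $\Omega$ be a bounded $C^{1,1}$ domain. Suppose that $\kappa_*<\infty$ and that \eqref{H1} and \eqref{H2} hold. Then, for $\#=D,N$ and $\beta$ large,
\begin{equation}\label{new1}
\big|\lambda^\#(\beta\A,\Omega)-\Theta_\#\beta^{\frac2{\kappa_*+2}}\big|\le C\beta^{\frac4{3(\kappa_*+2)}}.
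\end{equation}
Suppose further that $\kappa_*\ge1$, and that $d=2$ or $\Omega$ is $C^{2,1}$. Then
\begin{equation}\label{new2}
\lambda^\#(\beta\A,\Omega)\ge\Theta_\#\beta^{\frac2{\kappa_*+2}}-C\beta^{\frac1{\kappa_*+2}}.
\end{equation}
If, in addition, $\overline{\Gamma_1}\cap\partial\Omega=\emptyset$, or $\#=N$ and $d=2$, then
\begin{equation}\label{new3}
\lambda^\#(\beta\A,\Omega)=\Theta_\#\beta^{\frac2{\kappa_*+2}}+O\big(\beta^{\frac1{\kappa_*+2}}\big).
\end{equation}
\end{thm}

\begin{remark}
For $d=2$ and $\kappa_*=1$, the remainder $\beta^{8/15}$ of \cite{Miq,Shen} becomes $\beta^{1/3}$ in the Neumann case and $\beta^{4/9}$ in the Dirichlet case. For a field vanishing on a hypersurface in a manifold without boundary, the remainder in \eqref{new1} is due to Helffer and Kordyukov \cite{HK}. They expected the bound \eqref{new2} when the local energy has a unique non-degenerate minimum on the hypersurface. Finer expansions are known in that situation for $d=2$ \cite{DR,BHR}. Theorem \ref{main1} assumes nothing about the minima.
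\end{remark}

\begin{thm}\label{main2}
Let $\Omega$ be a bounded $C^{1,1}$ domain. Suppose that $\kappa_0<\infty$ and that \eqref{H3} holds. Then, for $\beta$ large,
\begin{equation}\label{new4}
\big|\lambda^\DN(\beta\A,\Omega)-\Theta_\DN\beta^{\frac1{\kappa_0+2}}\big|\le C\beta^{\frac1{3(\kappa_0+2)}}.
\end{equation}
If $\kappa_0\ge1$, and $d=2$ or $\Omega$ is $C^{2,1}$, then
\begin{equation}\label{new5}
\lambda^\DN(\beta\A,\Omega)=\Theta_\DN\beta^{\frac1{\kappa_0+2}}+O(1).
\end{equation}
\end{thm}

To discuss the three problems together, we write $(\kappa,\Gamma)=(\kappa_*,\Gamma_*)$ if $\#=D,N$, and $(\kappa,\Gamma)=(\kappa_0,\Gamma_0)$ if $\#=\DN$. Set $\Theta=\Theta_\#$ and
$$
\e=\beta^{-\frac1{\kappa+2}},\qquad
E=\begin{cases}\e^2\lambda^\#(\beta\A,\Omega),&\#=D,N,\\ \e\,\lambda^\DN(\beta\A,\Omega),&\#=\DN.\end{cases}
$$
The estimates above then compare $E-\Theta$ with $\e^{2/3}$ or $\e$.

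\begin{thm}\label{main3}
Fix $\kappa\ge1$. In each of the following cases there are $\Omega$ and $\A$, satisfying the hypotheses of Theorem \ref{main1} or \ref{main2} with this $\kappa$, such that the stated inequality holds for all large $\beta$.
\begin{enumerate}
\item $E\le\Theta-c\,\e$, with $\Omega$ smooth, for each $\#$ and each $d\ge2$.
\item $E\ge\Theta+c\,\e^{2/3}$, with $\Omega$ smooth, for $\#=D$, $d\ge2$, and for $\#=N$, $d\ge3$.
\item $E\ge\Theta+c\,\e^{2/3}$, with $\Omega$ of class $C^{1,1}$, for $\#=\DN$, $d\ge3$.
\end{enumerate}
\end{thm}

Thus, for every $\kappa\ge1$, the largest $\gamma$ for which $E=\Theta+O(\e^\gamma)$ holds under our hypotheses is as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
&$d=2$&$d\ge3$, $\Omega\in C^{1,1}$&$d\ge3$, $\Omega\in C^{2,1}$ or $C^\infty$\\
\midrule
Dirichlet&$2/3$&$2/3$&$2/3$\\
Neumann&$1$&$2/3$&$2/3$\\
Dirichlet-to-Neumann&$1$&$2/3$&$1$\\
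\bottomrule
\end{tabular}
\end{center}
The exponents given by \eqref{old1} and \eqref{old2} are $2/(\kappa+4)$ and $1/(\kappa+4)$. We show in Subsection \ref{sub-hyp} that none of \eqref{H1}--\eqref{H3} can be omitted.

\begin{remark}
For $\kappa=0$ we prove only the exponent $2/3$. It is attained in the three-dimensional Neumann problem \cite{HM04}, and we make no other claim of optimality for $\kappa=0$. Upper bounds of this order appear in \cite{HM96,BDP}.
\end{remark}

The proof for $\kappa\ge1$ starts from the fact that our hypotheses make $\Gamma$ a union of manifolds. In a suitable gauge the potential vanishes to order $\kappa+1$ along all of $\Gamma$. Since ground states decay away from $\Gamma$, no localization is needed in the normal directions. This removes the dependence of the exponent on $\kappa$; it follows the treatment of interior wells in \cite{HM96,HK}.

Along $\Gamma$ we freeze the coefficients by means of a partition of unity that reproduces affine functions, so that the first-order errors cancel. This is the mechanism of the sharp G\aa rding inequality for systems \cite{LN,CF}, and it requires no spectral information on the models. The main difficulty arises where $\Gamma$ crosses $\partial\Omega$, since the coefficients can be frozen on one side only. It is resolved by the partition of the half-line in Lemma \ref{lem-part}.

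Throughout the paper, a function on a domain $\OO$ is \emph{admissible} if it has bounded support and lies in $H^1(\OO)$, or in $H_0^1(\OO)$ when $\#=D$. The measure $\mu$ is Lebesgue measure on $\OO$ when $\#=D,N$, and surface measure on $\partial\OO$ when $\#=\DN$. On $\Omega^\e=\e^{-1}\Omega$ we put
$$
Q(\psi)=\int_{\Omega^\e}\big|(D+\e^{-\kappa-1}\A(\e x))\psi\big|^2,\qquad M(\psi)=\int|\psi|^2d\mu,
$$
so that $E=\inf Q/M$. We write $G[\zeta]$ for the value of a Hermitian form $G$ at $\zeta$, and $\b(x,r)$ for a ball. Constants $C,c>0$ may depend on $\A$ and $\Omega$ but not on $\e$, which is always small.

\section{Decay estimates}

Let $J=(\partial^\alpha\B)_{|\alpha|\le\kappa-1}$, with $J=0$ if $\kappa=0$. Then $\Gamma$ is the zero set of $J$ in $\overline\Omega$, or in $\partial\Omega$ if $\#=\DN$. We take the following from \cite{Shen}. Part (1) combines Theorems 1.1, 1.3, 3.8 and 3.10, Lemma 8.1 and Remark 8.2 there. Part (2) combines Remarks 3.9 and 3.11 with formula (5.2).

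\begin{thm}[Shen]\label{thm-S}
{\rm(1)} We have $E\le C$. Let $\Omega'=\Omega$ if $\#=D,N$, and $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)<\delta_0\}$ if $\#=\DN$, where $\delta_0>0$ is small. With $w=\beta^{\frac1{\kappa+2}}+(\beta|J|)^{\frac1{\kappa+1}}$ and $\beta$ large,
\begin{equation}\label{S1}
\int_{\Omega'}w^2|\psi|^2+\int_{\partial\Omega}w|\psi|^2\le C\int_\Omega|(D+\beta\A)\psi|^2,\qquad\psi\in H^1(\Omega).
\end{equation}
{\rm(2)} Let $\OO$ be $\R^d$ or a half-space, and let $da=\P$ be a homogeneous polynomial of degree $\kappa$. With $w=\sum_{|\alpha|\le\kappa}|\partial^\alpha\P|^{\frac1{|\alpha|+2}}$ and $v$ admissible,
\begin{equation}\label{S2}
\int_\OO w^2|v|^2+\int_{\partial\OO}w|v|^2\le C(d,\kappa)\int_\OO|(D+a)v|^2.
\end{equation}
\end{thm}

We shall use Agmon's argument in several settings; see \cite{HM96,Shen2} for related estimates. Let $q(v)=\int_\OO G[(D+a)v]$ and $m(v)=g\int|v|^2d\mu$, where $G$ is a constant real positive definite matrix and $g>0$. Let $f$ minimize $q$, subject to $m(f)=1$, in the space $\mathcal V$ of admissible functions supported in a given closed ball. Such an $f$ exists by compactness. Put $E'=q(f)$. Testing the Euler--Lagrange equation with $w^2f$, where $w$ is real and Lipschitz, gives
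\begin{equation}\label{EL}
q(wf)-E'm(wf)=\int_\OO G[\nabla w]\,|f|^2.
\end{equation}

\begin{lemma}\label{lem-Ag}
Let $U\subset\OO$, and let $\rho\ge0$ be Lipschitz with $|\nabla\rho|\le1_U$ in $\OO$. Suppose that $E'\le C_0$, that $\int_U|v|^2+m(v)\le C_0q(v)$ on $\mathcal V$, and that, for some $\gamma,L>0$,
\begin{equation}\label{gap}
E'm(v)\le(1-\gamma)q(v)\quad\text{whenever $v\in\mathcal V$ vanishes on }\{\rho\le L\}.
\end{equation}
Then there are $\alpha,C>0$, depending only on $C_0,\gamma,L$ and bounds for $G^{\pm1}$, $g^{\pm1}$, such that
\begin{equation}\label{decay}
\int_Ue^{2\alpha\rho}\big(|f|^2+|(D+a)f|^2\big)+\int e^{2\alpha\rho}|f|^2d\mu\le C.
\end{equation}
\end{lemma}

\begin{proof}
Take $w=e^{\alpha(\rho-L)_+}-1$ in \eqref{EL}. Then
$$
\gamma q(wf)\le C\alpha^2\int_U(w^2+1)|f|^2\le C\alpha^2\big(q(wf)+1\big).
$$
For small $\alpha$ this bounds $q(wf)$, and hence $\int_U|wf|^2+m(wf)$. Since $w(D+a)f=(D+a)(wf)-fDw$, we obtain \eqref{decay}.
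\end{proof}

\begin{remark}\label{re-decay}
Let $U=\e^{-1}\Omega'$ and $\rho(x)=\e^{-1}\min\{\dist(\e x,\Gamma),\delta_0\}$. By \eqref{S1} and either \eqref{H1} or \eqref{H3},
\begin{equation}\label{conf}
\int_U|\psi|^2+\int(1+\rho)^{\frac1{\kappa+1}}|\psi|^2d\mu\le CQ(\psi).
\end{equation}
This gives \eqref{gap} with $\gamma=1/2$ and $L$ large. Hence a normalized ground state in $\Omega^\e$ satisfies \eqref{decay}, uniformly in $\e$.
\end{remark}

\section{Local models}\label{sec-local}

In Sections \ref{sec-local}--\ref{sec-up} we assume $\kappa\ge1$. We put $p=2$ if $d=2$ or $\Omega$ is $C^{2,1}$, and $p=1$ otherwise.

The first lemma is a form of the known principle that an error bound forces the zero set to be a manifold; compare \cite{RB}.

\begin{lemma}\label{lem-zero}
Let $F$ be a $C^1$ map near $0$ between Euclidean spaces, $K$ a closed set, and $0\in Z=K\cap F^{-1}(0)$. Suppose $|F(x)|\ge c\dist(x,Z)$ for $x\in K$ near $0$. Let $\pi$ be the orthogonal projection onto the range of $F'(0)$. Then $Z=K\cap\{\pi F=0\}$ near $0$.
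\end{lemma}

\begin{proof}
Let $x\in K$ be small with $\pi F(x)=0$, and let $y\in Z$ be a nearest point. Then $|y|\le2|x|$. The map $(1-\pi)F$ has zero derivative at $0$, so
$$
c|x-y|\le|F(x)|=|(1-\pi)(F(x)-F(y))|\le(c/2)|x-y|.
$$
Thus $x=y$.
\end{proof}

Note that, near $0$, the set $\{\pi F=0\}$ is a manifold as regular as $F$, with tangent space $\ker F'(0)$.

\begin{lemma}\label{lem-chart}
Let $y_0\in\Gamma$. There are $0\le k\le d-1$, an arbitrarily small $\delta>0$, and a $C^{1,1}$ diffeomorphism $\Phi$ on $[-2\delta,2\delta]^d$ with $\Phi(0)=y_0$, such that in the coordinates $x=(s,z)\in\R^k\times\R^{d-k}$ the sets $\Omega$ and $\Gamma$ are given by $\CC$ and $S\times\{0\}$. There are three types:
\begin{itemize}
\item[\rm(I)] $\CC=\R^d$ and $S=[-2\delta,2\delta]^k$;
\item[\rm(II)] $\CC=\{z_1>0\}$ and $S=[-2\delta,2\delta]^k$;
\item[\rm(III)] $\CC=\{s_1>0\}$ and $S=[0,2\delta]\times[-2\delta,2\delta]^{k-1}$.
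\end{itemize}
Only type {\rm II} occurs if $\#=\DN$. The functions $y_\sigma=\Phi(\sigma,0)$ and $L_\sigma=\Phi'(\sigma,0)$ of $\sigma\in S$ are $C^{p-1,1}$. Moreover, $J'(y_\sigma)L_\sigma(s,0)=0$ for all $s$, and
\begin{equation}\label{nondeg}
|J'(y_\sigma)L_\sigma x|\ge c|z|
\end{equation}
for $x\in\R^d$ if $\#=D,N$, and for $x\in\partial\CC$ if $\#=\DN$.
\end{lemma}

\begin{proof}
Let $V=\ker J'(y_0)$, which is a proper subspace since $\kappa(y_0)=\kappa$. Let $Z=\{\pi J=0\}$, where $\pi$ projects onto the range of $J'(y_0)$. Near $y_0$ this is a smooth manifold with tangent space $V$. If $\#=D,N$, then $\Gamma=Z\cap\overline\Omega$ near $y_0$ by Lemma \ref{lem-zero}. For $y_0\in\Omega$ we straighten $Z$ and obtain type I.

Let $y_0\in\partial\Omega$. We claim that $|J(x)|\ge c\dist(x,\Gamma\cap\partial\Omega)$ on $\partial\Omega$. If $\#=\DN$, this is \eqref{H3}. Otherwise, let $y\in\Gamma$ be nearest to $x$. By \eqref{H2} we have $\dist(y,\Gamma_2)\le C|x-y|$, and the claim follows from \eqref{H1}. We apply Lemma \ref{lem-zero} to $J|_{\partial\Omega}$. Near $y_0$, it shows that $\Gamma\cap\partial\Omega$ is a submanifold of $\partial\Omega$, as regular as $\partial\Omega$, with tangent space $V\cap n(y_0)^\perp$.

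If $\#=\DN$, we flatten $\partial\Omega$ and then this submanifold, and obtain type II. The same works if $\#=D,N$ and $V\subset n(y_0)^\perp$. Indeed, $\Gamma\cap\partial\Omega\subset Z$ are then manifolds of equal dimension, so $\Gamma=Z\subset\partial\Omega$ near $y_0$. In the remaining case $Z$ is transversal to $\partial\Omega$. There are smooth coordinates $\Psi$ in which $Z=\{z=0\}$ and $\Omega=\{s_1>\phi(s',z)\}$, where $s=(s_1,s')$. Then $\Phi(s,z)=\Psi(s_1+\phi(s',z),s',z)$ is of type III.

In every case $\Phi$ is as regular as $\partial\Omega$. This gives the regularity of $y_\sigma$ and $L_\sigma$, except when $d=2$ and $k=1$. In that case, for type II, an arc of $\partial\Omega$ lies in the smooth curve $Z$, so $\Phi$ can be taken smooth. For type III, $\phi$ depends only on $z$, so $y_\sigma$ and $L_\sigma$ are smooth.

Finally, differentiating $J(y_\sigma)=0$ gives $J'(y_\sigma)L_\sigma(s,0)=0$. The description of the tangent spaces gives \eqref{nondeg} at $\sigma=0$, and continuity gives it on $S$ when $\delta$ is small.
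\end{proof}

Fix such a chart, with image within distance $\delta_0$ of $\Gamma$. The closed two-form $b_\sigma=L_\sigma^*\P_{y_\sigma}$ has coefficients that are homogeneous polynomials of degree $\kappa$. They depend only on $z$, because $J'(y_\sigma)L_\sigma(s,0)=0$. Taylor's formula at $y_s$ gives
\begin{equation}\label{Taylor}
(\Phi^*\B)(s,z)=b_s(z)+O(|z|^{\kappa+1}),\qquad s\in S.
\end{equation}
For a two-form $b$, define a one-form by
$$
(\mathcal Kb)(s,z)(v_s,v_z)=\int_0^1b(s,tz)\big((0,z),(v_s,tv_z)\big)\,dt.
$$
Let $\theta(s,z)$ be the integral of $\Phi^*\A$ along the broken line from $0$ to $(s,0)$ to $(s,z)$. Since $\B=0$ on $\Gamma$, Stokes' formula gives $\Phi^*\A-d\theta=\mathcal K\Phi^*\B$. (For non-smooth $\Phi$, the formula is justified by approximating $\Phi$ in $C^1$.) Put $a_\sigma=\mathcal Kb_\sigma$. This is a homogeneous polynomial in $z$ of degree $\kappa+1$, with $C^{p-1,1}$ dependence on $\sigma$, and $da_\sigma=b_\sigma$ for fixed $\sigma$. By \eqref{Taylor},
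\begin{equation}\label{gauge}
\widetilde\A:=\Phi^*\A-d\theta=a_s(z)+O(|z|^{\kappa+2}).
\end{equation}

We say that $u$ \emph{lies in the chart} if it is admissible on $\CC$ and supported in $\e^{-1}[-\delta,\delta]^d$. The formula $u(x)=e^{i\beta\theta(\e x)}\psi(\e^{-1}\Phi(\e x))$ identifies it with an admissible $\psi$ on $\Omega^\e$. With this identification,
$$
Q(u)=\int_\CC G(\e x)\big[(D+\e^{-\kappa-1}\widetilde\A(\e x))u\big],\qquad M(u)=\int g(\e x)|u|^2d\mu.
$$
Here $G=|\det\Phi'|(\Phi')^{-1}(\Phi')^{-T}$, and $g$ is the volume or surface Jacobian. The frozen forms are
$$
Q_\sigma(v)=\int G(\sigma,0)[(D+a_\sigma)v],\qquad M_\sigma(v)=g(\sigma,0)\int|v|^2d\mu.
$$
Write $\Lambda_1(y)=\lambda(\A_y,\R^d)$ and $\Lambda_2(y)=\lambda^\#(\A_y,\mathbb H_y)$. The linear map $L_\sigma$ and a change of gauge show that $\inf Q_\sigma/M_\sigma$ equals $\Lambda_1(y_\sigma)$ on $\R^d$ when $\#=D,N$. It equals $\Lambda_2(y_\sigma)$ on $\CC$ when $y_\sigma\in\partial\Omega$.

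A \emph{density} is a family $h(\sigma,z)$ of Hermitian forms on $\C\times\C^d$ such that
$$
\|h(\cdot,z)\|_{C^{p-1,1}(S)}\le C(1+|z|)^{2\kappa+3}.
$$
Given a density, we put
$$
\F^\e(u)=\int h(\e s,z)[u,\nabla u],\qquad\F_\sigma(u)=\int h(\sigma,z)[u,\nabla u].
$$
We also set $\|u\|_*^2=\int(1+|z|)^{2\kappa+3}(|u|^2+|\nabla u|^2)$. Unless stated otherwise, $h$ is the density for which $\F_\sigma=Q_\sigma-\Theta M_\sigma$. When $\#=\DN$, it is obtained by writing $\int_{\partial\CC}|u|^2=-2\operatorname{Re}\int_\CC\bar u\,\partial_{z_1}u$.

The functions $G$ and $g$ are Lipschitz, so replacing their argument $\e x$ by $(\e s,0)$ changes them by $O(\e|z|)$. Together with \eqref{gauge} and the trace inequality, this gives
\begin{equation}\label{reduce}
|Q(u)-\Theta M(u)-\F^\e(u)|\le C\e\|u\|_*^2
\end{equation}
for $u$ in the chart.

\begin{lemma}\label{lem-model}
Consider $Q_\sigma/M_\sigma$ on $\CC$ or, for type {\rm III}, also on $\R^d$. Let $\Lambda$ be its infimum. For each large $\ell$ there is an admissible $v$, supported in $\{|z|\le\ell\}$, such that
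$$
M_\sigma(v)=1,\qquad Q_\sigma(v)\le\Lambda+C\ell^{-2},\qquad\|v\|_*\le C,
$$
uniformly in $\sigma\in S$. Suppose the chart is of type {\rm III} and $\Lambda_2(y_0)<\Lambda_1(y_0)$. Then, for $\sigma=0$ on $\CC$, we may also require that $v=0$ for $s_1>\ell$ and that
\begin{equation}\label{s1}
\int_\CC s_1(1+|z|)^{2\kappa+3}(|v|^2+|\nabla v|^2)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a normalized minimizer among functions supported in a ball, so large that $E'\le\Lambda+\ell^{-2}$. By \eqref{S2} and \eqref{nondeg}, the inequality \eqref{conf} holds for $Q_\sigma$, with $\rho=|z|$ and with $U$ the whole domain. Hence $f$ satisfies \eqref{decay} with $\rho=|z|$. As $|a_\sigma|\le C|z|^{\kappa+1}$, we get $\|f\|_*\le C$. Now multiply $f$ by a cutoff in $z$ at scale $\ell$, use \eqref{EL}, and normalize.

In the last case, $Q_0(v)\ge\Lambda_1(y_0)M_0(v)$ whenever $v$ vanishes for $s_1\le1$. Thus \eqref{gap} also holds with $\rho=s_1$, and $f$ decays exponentially in $s_1$ as well. We then cut off in both $z$ and $s_1$.
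\end{proof}

Since $|Q_\sigma(v)-Q_{\sigma'}(v)|+|M_\sigma(v)-M_{\sigma'}(v)|\le C|\sigma-\sigma'|\|v\|_*^2$, the lemma shows that $\Lambda$ is continuous in $\sigma$. So $\Lambda_1$ is continuous on $\overline{\Gamma\cap\Omega}$, which consists of the points of types I and III, and $\Lambda_2$ is continuous on $\Gamma\cap\partial\Omega$. For all three problems we therefore have
\begin{equation}\label{attained}
\Theta=\min\Big\{\min_{\overline{\Gamma\cap\Omega}}\Lambda_1,\ \min_{\Gamma\cap\partial\Omega}\Lambda_2\Big\}.
\end{equation}

\begin{lemma}\label{lem-gs}
Fix finitely many charts such that the sets $\Phi((-\delta,\delta)^d)$ cover $\Gamma$. For each small $\e$ there is a function $u$, lying in one of them, such that
\begin{equation}\label{gs}
M(u)\ge c,\qquad\|u\|_*\le C,\qquad Q(u)\le EM(u)+C\e^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose smooth cutoffs $\vartheta_i$ supported in these sets, with $\sum\vartheta_i^2\ge1$ near $\Gamma$. Let $\psi$ be a normalized ground state. By Remark \ref{re-decay}, one of the functions $\vartheta_i(\e\,\cdot)\psi$ has $M\ge c$. Call it $u$. In the chart we have $\rho\ge c|z|$, and the potential is $O(|z|^{\kappa+1})$. Hence \eqref{decay} gives $\|u\|_*\le C$. The last inequality follows from \eqref{EL}.
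\end{proof}

\section{Lower bounds}

Put $r=\e^{2/(p+2)}$. Then $r^p=\e^2r^{-2}$, and this number equals $\e^{2/3}$ if $p=1$ and $\e$ if $p=2$. The following computation is used for both the lower and the upper bounds.

\begin{lemma}\label{lem-av}
Let $h$ be any density and $\sigma\in S$. Let $\chi_j\in\R$, $\zeta_j\in\R^d$ and $\sigma_j\in S$ be measurable functions of a point $j$ in a measure space. Suppose that
\begin{gather*}
\int\chi_j^2\,dj=1,\qquad\int\chi_j\zeta_j\,dj=0,\qquad\int|\zeta_j|^2dj\le C\e^2r^{-2},\\
\int\chi_j^2|\sigma_j-\sigma|^2dj\le Cr^2,\qquad\Big|\int\chi_j^2(\sigma_j-\sigma)\,dj\Big|\le Cr^p.
\end{gather*}
Then, for $(w,W)\in\C\times\C^d$,
$$
\Big|\int h(\sigma_j,z)[\chi_jw,\chi_jW+w\zeta_j]\,dj-h(\sigma,z)[w,W]\Big|\le Cr^p(1+|z|)^{2\kappa+3}(|w|^2+|W|^2).
$$
\end{lemma}

\begin{proof}
We suppress $z$ and the factor $(1+|z|)^{2\kappa+3}(|w|^2+|W|^2)$. The integrand equals
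$$
\chi_j^2h(\sigma_j)[w,W]+2\operatorname{Re}h(\sigma_j)\big((w,W),(0,w\chi_j\zeta_j)\big)+h(\sigma_j)[0,w\zeta_j].
$$
By Taylor's formula, the first term integrates to $h(\sigma)[w,W]+O(r^p)$. In the second term we may replace $h(\sigma_j)$ by $h(\sigma_j)-h(\sigma)$, since $\int\chi_j\zeta_j=0$. Its integral is then bounded by $C\int|\sigma_j-\sigma||\chi_j||\zeta_j|\le C\e$. The third term contributes $O(\e^2r^{-2})$.
\end{proof}

We need a partition that satisfies these moment conditions up to the boundary. On a half-line, a point $t$ close to $0$ must be the mean of nodes $t_j\ge0$. Placing weight $t$ at a node of size $1$ would produce the cutoff $\sqrt t$, which is not Lipschitz. We place a weight of order $t^2$ at a node of size $1/t$ instead.

\begin{lemma}\label{lem-part}
Let $I=\R$ or $I=(0,\infty)$. There are a locally finite family of Lipschitz functions $\chi_j$ on $I$ and nodes $t_j\in\overline I$ such that
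$$
\sum\chi_j^2=1,\qquad\sum t_j\chi_j^2(t)=t,\qquad\sum(t_j-t)^2\chi_j^2(t)\le C,\qquad\sum|\chi_j'|^2\le C.
$$
If $I=(0,\infty)$ and $t_j>0$, then $\chi_j$ vanishes near $0$.
\end{lemma}

\begin{proof}
Let $\varphi^2$ be the threefold convolution of $1_{[-1/2,1/2]}$. It vanishes quadratically at $\pm3/2$, so $\varphi\ge0$ is Lipschitz. Also $\sum_{i\in\mathbb Z}\varphi^2(t-i)=1$ and $\sum_ii\varphi^2(t-i)=t$. These identities hold for the twofold convolution, which is the hat function, and are preserved by the third. For $I=\R$ we take $\varphi(t-i)$ with node $i$.

For $I=(0,\infty)$, choose a smooth dyadic partition $\sum_{n\ge0}\eta_n^2=1$ with $\eta_0$ supported in $[2,\infty)$, with $\eta_n$ supported in $[2^{1-n},2^{3-n}]$ for $n\ge1$, and with $|\eta_n'|\le C2^n$. Put $\tau_n=2^{n+2}$. For $n\ge1$, on the support of $\eta_n$ we have
\begin{equation}\label{dyadic}
8\le t\tau_n\le32,\qquad t/\tau_n\le2^{1-2n}\le1/2.
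\end{equation}
Our family consists of
\begin{align*}
&\eta_0(t)\varphi(t-i),&&\text{with node }i\ge1,\\
&\widetilde\eta_n(t)=\eta_n(t)\sqrt{t/\tau_n},&&\text{with node }\tau_n,\ n\ge1,\\
&\chi_*(t)=\Big(\sum_{n\ge1}\eta_n^2(t)(1-t/\tau_n)\Big)^{1/2},&&\text{with node }0.
\end{align*}
The squares sum to $1$, and the mean of the nodes is $t\eta_0^2+\sum_{n\ge1}t\eta_n^2=t$. The three groups contribute at most $9/4$, $32$ and $16$ to the second moment. By \eqref{dyadic}, $|\widetilde\eta_n'|\le C$, and the supports have bounded overlap. Finally, $\chi_*$ is Lipschitz. On $(0,2]$ we have $\chi_*^2=1-\sum\widetilde\eta_n^2\ge1/2$. On $[1,\infty)$ it is the Euclidean norm of two Lipschitz functions.
\end{proof}

\begin{lemma}\label{lem-G}
Let $h$ be any density. Suppose $\F_\sigma(v)\ge0$ for all $\sigma\in S$ and all admissible $v$ on $\CC$. For type {\rm III} and $\sigma_1>0$, this is required only for $v$ vanishing near $\partial\CC$. Then
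$$
\F^\e(u)\ge-Cr^p\|u\|_*^2\qquad\text{for all $u$ in the chart.}
$$
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise, take the tensor product of $k$ partitions from Lemma \ref{lem-part}, using the half-line in the variable $s_1$ for type III. Denote the functions again by $\chi_j$ and the nodes by $t_j\in\R^k$. Let $\omega:\R\to[-2\delta,2\delta]$ be smooth and nondecreasing, equal to the identity on $[-\delta,\delta]$ and constant near $\pm\infty$. Applying $\omega$ to each coordinate, set
$$
\sigma_j=\omega(rt_j)\in S,\qquad\chi_j^\e(x)=\chi_j(\e s/r).
$$
For $\sigma=\e s\in\frac12S$ we have $|\sigma_j-\sigma|\le C|rt_j-\sigma|$ and $\sigma_j-\sigma=rt_j-\sigma+O(|rt_j-\sigma|^2)$. So the hypotheses of Lemma \ref{lem-av} hold at almost every $x$ in the support of $u$, for the counting measure, the numbers $\chi_j^\e(x)$, and $\zeta_j=\nabla\chi_j^\e(x)$. Integrating in $x$, we find
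$$
\Big|\sum_j\F_{\sigma_j}(\chi_j^\e u)-\F^\e(u)\Big|\le Cr^p\|u\|_*^2.
$$
Every term of the sum is nonnegative. For type III, this uses the fact that $\chi_j^\e$ vanishes near $\partial\CC$ when the first coordinate of $\sigma_j$ is positive.
\end{proof}

\begin{thm}\label{thm-low}
We have $E\ge\Theta-Cr^p$.
\end{thm}

\begin{proof}
By the definition of $\Theta$, the forms $\F_\sigma=Q_\sigma-\Theta M_\sigma$ satisfy the hypothesis of Lemma \ref{lem-G} in every chart. Let $u$ be given by Lemma \ref{lem-gs}. By \eqref{reduce},
$$
(E-\Theta)M(u)\ge Q(u)-\Theta M(u)-C\e^2\ge\F^\e(u)-C\e\ge-Cr^p.
$$
Since $M(u)\ge c$, the theorem follows.
\end{proof}

\section{Upper bounds}\label{sec-up}

\begin{thm}\label{thm-up}
We have $E\le\Theta+C\e^{2/3}$. If the minimum in \eqref{attained} is attained at a point $y_0$ of type {\rm I} or {\rm II}, or at a point of type {\rm III} with $\Lambda_2(y_0)<\Lambda_1(y_0)$, then $E\le\Theta+Cr^p$.
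\end{thm}

\begin{proof}
We work in a chart at a minimizing point $y_0$, and consider three cases.

Case (1). Suppose $y_0$ is of type I or II. Let $v$ be given by Lemma \ref{lem-model} with $\sigma=0$ and $\ell=\delta/\e$, so that $\F_0(v)\le C\e^2$. Fix a real even $\chi\in C_0^\infty(\R^k)$ with $\int\chi^2=1$. Put $R=r/\e$, $\chi_R=R^{-k/2}\chi(\cdot/R)$, and
$$
u_\tau(s,z)=\chi_R(s)\,v(s+\tau,z),\qquad\tau\in\R^k.
$$
(If $k=0$, we simply use $v$.) These functions lie in the chart, and
$$
\int M(u_\tau)\,d\tau\ge c,\qquad\int\|u_\tau\|_*^2\,d\tau\le C.
$$
A change of variables gives
$$
\int\F^\e(u_\tau)\,d\tau=\int\!\!\int_{\R^k}h(\e t,z)\big[\chi_R(t)v(x),\ \chi_R(t)\nabla v(x)+v(x)(\nabla\chi_R(t),0)\big]\,dt\,dx.
$$
Lemma \ref{lem-av} applies to the inner integral, with $\sigma_t=\e t$ and $\sigma=0$; the first moment vanishes because $\chi$ is even. So the right side is $\F_0(v)+O(r^p)$. By \eqref{reduce},
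$$
(E-\Theta)\int M(u_\tau)\,d\tau\le\int\big(Q(u_\tau)-\Theta M(u_\tau)\big)d\tau\le Cr^p.
$$

Case (2). Suppose $y_0$ is of type III and $\Theta=\Lambda_2(y_0)<\Lambda_1(y_0)$. Take $v$ as in the last part of Lemma \ref{lem-model}, and cut off and translate only in $s'=(s_2,\dots,s_k)$. By \eqref{s1}, replacing $h(\e s,z)$ by $h((0,\e s'),z)$ changes $\int\F^\e(u_\tau)\,d\tau$ by $O(\e)$. The argument of Case (1) then gives the same bound.

Case (3). Suppose $y_0$ is of type III and $\Theta=\Lambda_1(y_0)$. Take $v$ for the model on $\R^d$, and take $\chi$ supported in $\{s_1>0\}$ instead of even. Then $u_\tau$ vanishes near $\partial\CC$ and lies in the chart. The first moment is now $O(r)$. The argument of Case (1) therefore applies with $p=1$ and $r=\e^{2/3}$.
\end{proof}

\begin{remark}\label{re-loc}
Suppose the minimum in \eqref{attained} is attained only at $y_0$. Then $u$ in Lemma \ref{lem-gs} may be taken in any prescribed chart at $y_0$. Indeed, cover the rest of $\Gamma$ by charts that avoid $y_0$. If $u$ lay in one of those, the proof of Theorem \ref{thm-low} would give $E\ge\Theta+c$, contrary to Theorem \ref{thm-up}.
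\end{remark}

Let $T(t)=t^{\kappa+1}/(\kappa+1)$, and let $\nu(\xi)$ be the lowest eigenvalue of $-\partial_t^2+(\xi+T)^2$ on $\R$. It tends to infinity as $|\xi|\to\infty$ \cite[Section 2]{HK}. Let $\nu_0=\nu(\xi_0)$ be its minimum, and let $f_0>0$ be the corresponding normalized eigenfunction. The Fourier transform gives $\lambda(T(x_1)dx_2,\R^d)=\nu_0$. The next lemma excludes Case (3) for the planar Neumann problem. For $\kappa=1$ it goes back to \cite{PK}.

\begin{lemma}\label{lem-strict}
If $d=2$, $\#=N$ and $y_0$ is of type {\rm III}, then $\Lambda_2(y_0)<\Lambda_1(y_0)$.
\end{lemma}

\begin{proof}
The polynomial $\P_{y_0}$ is invariant along a line transversal to the boundary. After a rotation, a dilation and possibly complex conjugation, the potential is $T(x_1)dx_2$ and the half-plane is $\mathbb H=\{x_2>\tau x_1\}$. Let $F(v)=\int_{\mathbb H}|(D+Tdx_2)v|^2-\nu_0|v|^2$. Put $v_0=e^{i\xi_0x_2}f_0(x_1)$ and $v_\ell=\eta(x_2/\ell)v_0$, where $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. By the equation for $f_0$ and its rapid decay,
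$$
F(v_\ell)=\int_{\mathbb H}\eta^2(x_2/\ell)(f_0f_0')'+O(\ell^{-1})\longrightarrow-\tau\int_\R x_1(f_0f_0')'\,dx_1=0.
$$
For $\varphi\in C_0^\infty(\R^2)$ it follows, after an integration by parts, that
$$
F(v_\ell+\varphi)\longrightarrow F(\varphi)+2\operatorname{Re}\int_{\partial\mathbb H}e^{i\xi_0x_2}\big(n_1f_0'+in_2(\xi_0+T)f_0\big)\bar\varphi,
$$
where $(n_1,n_2)$ is the outward normal. Since $n_2\ne0$, the term linear in $\varphi$ is not identically zero. Hence the limit is negative for a suitable small $\varphi$. A final cutoff gives an admissible function with $F<0$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

When $\kappa=0$, no gauge makes the potential vanish along $\Gamma$. We use instead the following device, which is modeled on the construction of universal connections by Narasimhan and Ramanan \cite{NR}.

\begin{lemma}\label{lem-tw}
Let $a$ be a real vector field on a ball, with $|a|\le\eta$ and $|\nabla a|\le\eta^2$. There are $2d$ Lipschitz functions $f_\iota$ with $\sum|f_\iota|^2=1$ such that, for every real potential $a_0$ and every $u\in H^1$,
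$$
\sum_\iota|(D+a_0)(f_\iota u)|^2\le|(D+a_0+a)u|^2+C(d)\eta^2|u|^2.
$$
\end{lemma}

\begin{proof}
For $1\le l\le d$ put
$$
f_{l,\pm}=(2d)^{-1/2}\Big(1\pm\frac{a_l}{2\eta}\Big)^{1/2}e^{\pm2id\eta x_l}.
$$
Then $\sum|f_\iota|^2=1$, $\sum\bar f_\iota Df_\iota=a$, and $\sum|Df_\iota|^2\le C\eta^2$. Expanding the square shows that the left side equals $|(D+a_0+a)u|^2+(\sum|Df_\iota|^2-|a|^2)|u|^2$.
\end{proof}

\begin{thm}\label{thm-0}
If $\kappa=0$, then $|E-\Theta|\le C\e^{2/3}$.
\end{thm}

\begin{proof}
Let $R=\e^{-1/3}$, so that $\e R=R^{-2}=\e^{2/3}$. For $y\in\partial\Omega$, let $\Phi$ be the usual graph map that carries $\mathbb H_y$ locally onto $\Omega$, with $\Phi(0)=y$ and $\Phi'(0)=I$. Put $\b_y=\b(0,4R)$. If $\#=D,N$, we also allow $y\in\Omega$ with $\dist(y,\partial\Omega)>\e R$, and then take $\Phi(x)=y+x$ and $\b_y=\b(0,R)$. Let $Q_y$, $M_y$ be the forms of the constant field model on $\mathbb H_y$ or $\R^d$, and let $\Lambda(y)=\inf Q_y/M_y$.

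In the dilated coordinates the field is $\B(y)+b$, where $b(0)=0$ and $|\nabla b|\le C\e$. In the radial gauge, $b$ has a potential $a$ with $|a|\le C\e R^2=C/R$ and $|\nabla a|\le C\e R=C/R^2$ on $\b_y$. The metric and the Jacobians differ from the Euclidean ones by $O(\e R)$. So, for admissible $u$ supported in $\b_y$,
$$
Q(u)=(1+O(R^{-2}))\int|(D+\A_y+a)u|^2,\qquad M(u)=(1+O(R^{-2}))M_y(u).
$$
By Theorem \ref{thm-S}, $\int|u|^2\le C\min\{Q(u),Q_y(u)\}$. We apply Lemma \ref{lem-tw} with $a$ and with $-a$, and use the $f_\iota u$ as test functions. This gives, uniformly in $y$,
\begin{equation}\label{compare}
\Lambda(y)M(u)\le(1+CR^{-2})Q(u),\qquad EM_y(u)\le(1+CR^{-2})Q_y(u).
\end{equation}

Let $\sum\chi_j^2=1$ on $\R^d$, with each $\chi_j$ supported in a ball of radius $R$ and $\sum|\nabla\chi_j|^2\le CR^{-2}$. Let $\psi$ be a normalized ground state in $\Omega^\e$, and keep only those $j$ whose ball meets the support of $\mu$. The first inequality in \eqref{compare} applies to each $\chi_j\psi$, for a suitable $y$. Summing and using \eqref{EL} and \eqref{conf}, we obtain
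$$
\Theta\le(1+CR^{-2})\sum_jQ(\chi_j\psi)\le E+CR^{-2}.
$$

For the converse, note that $\sum_jQ_y(\chi_jv)\le(1+CR^{-2})Q_y(v)$ and $\sum_jM_y(\chi_jv)=M_y(v)$. Hence some admissible $u$, supported in a ball of radius $R$, has $Q_y(u)/M_y(u)\le\Lambda(y)+CR^{-2}$. The field is constant, so a magnetic translation moves the support into $\b_y$. In a half-space we translate parallel to the boundary if the ball meets it, and otherwise move the center to $-2Rn(y)$. By \eqref{compare}, $E\le\Lambda(y)+CR^{-2}$.

It remains to account for the omitted points $y\in\Omega$ when $\#=D,N$. Each lies within $C\e R$ of an allowed interior point. Also, $\lambda(\A_y,\R^d)$ is half the trace norm of $\B(y)$ \cite[Lemma 9.1]{Shen}, so it is Lipschitz in $y$. Thus $E\le\Theta+CR^{-2}$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main1} and \ref{main2}]
The estimates \eqref{new1} and \eqref{new4} say that $|E-\Theta|\le C\e^{2/3}$. They follow from Theorems \ref{thm-low}, \ref{thm-up} and \ref{thm-0}. Under the additional hypotheses we have $r^p=\e$, and \eqref{new2} is Theorem \ref{thm-low}. There are no points of type III if $\#=\DN$ or $\overline{\Gamma_1}\cap\partial\Omega=\emptyset$. If $\#=N$ and $d=2$, Lemma \ref{lem-strict} applies at every such point. In these cases Theorems \ref{thm-low} and \ref{thm-up} give $|E-\Theta|\le C\e$, which is \eqref{new3} or \eqref{new5}.
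\end{proof}

\section{Examples}

The first three subsections prove Theorem \ref{main3}. We use the theorem that, for every $\kappa\ge1$, the minimum of $\nu(\xi)$ is unique and non-degenerate \cite[Theorem 1.3]{FP}. Thus
\begin{equation}\label{band}
\nu(\xi)\ge\nu_0+c\min\{1,|\xi-\xi_0|^2\}.
\end{equation}
We also use the following inequality, for any $\xi_1\in\R$ and any $u\in L^2(\R)$ with values in a Hilbert space:
\begin{equation}\label{unc}
\int\min\{1,|\xi-\xi_1|^2\}|\hat u|^2d\xi+\int\min\{1,\e|t|\}|u|^2dt\ge c\,\e^{2/3}\int|u|^2.
\end{equation}
To prove it, let $I$ and $I'$ be intervals of lengths $\e^{-1/3}$ and $\e^{1/3}$, centered at $0$ and $\xi_1$. The scalar operator $1_I(t)1_{I'}(D)$ has Hilbert--Schmidt norm $(2\pi)^{-1/2}$. Therefore $(1-(2\pi)^{-1/2})\|u\|\le\|u\|_{L^2(I^c)}+\|\hat u\|_{L^2(I'^c)}$, which gives \eqref{unc}.

\subsection{A field vanishing on a boundary component}\label{sub-bd}

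Let $\nu_\#$ be the infimum of $\int_0^\infty|f'|^2+(\xi+T)^2|f|^2$ over $\xi\in\R$ and admissible $f$ on $(0,\infty)$ with $\int|f|^2d\mu=1$. By \eqref{S2}, a minimizing sequence of functions is bounded in $H^1$ and tight in $L^2$. A subsequence has a nonzero limit, and the corresponding $\xi$ are then bounded. So the infimum is attained at a pair $(\xi,f)$, with $f>0$ on $(0,\infty)$ and rapidly decreasing.

Minimality in $\xi$ gives $\int(\xi+T)f^2=0$. Hence $\xi+T$ changes sign at exactly one point $t_*$. For any strictly increasing $\phi$ of polynomial growth,
\begin{equation}\label{cheb}
\int_0^\infty(\xi+T)\phi f^2=\int_0^\infty(\xi+T)(\phi-\phi(t_*))f^2>0.
\end{equation}

Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. Let $\Sigma$ be the unit circle if $d=2$, and the hypersurface $(\varrho-3/4)^2+x_3^2+\dots+x_d^2=1/16$ if $d\ge3$. Let $t$ be the distance from $\Sigma$, measured inward, and $\Omega=\{0<t<1/8\}$. For $K\ge0$ define, near $\overline\Omega$,
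$$
\A=T_K(t)\,d\vartheta,\qquad T_K(t)=\int_0^t\tau^\kappa e^{-K\tau}d\tau.
$$
The field has strength $t^\kappa e^{-Kt}/\varrho$. So $\Gamma=\Sigma$, the conditions \eqref{H1}--\eqref{H3} hold, and $\Theta=\nu_\#$ for every $K$. The minimum is attained where $\varrho=1$.

At such a point take a smooth chart with $z=t$, $s_1=\vartheta$ and $\Phi'(0)$ orthogonal, so that $\widetilde\A=T_K(z)ds_1$. Let $u=\chi_R(s)e^{i\xi s_1}f(z)$, cut off at $z=\delta/\e$, where $\chi$ is even and $R=\e^{-1/2}$. Then $M(u)\to1$. For $K=0$, Lemma \ref{lem-av} and \eqref{reduce} give $Q(u)-\Theta M(u)\le C_1\e$. For general $K$, the dilated potential is $T(z)-K\e z^{\kappa+2}/(\kappa+2)+O(K^2\e^2z^{\kappa+3})$. Hence
$$
Q(u)-\Theta M(u)\le C_1\e-\frac{2K\e}{\kappa+2}\int_0^\infty(\xi+T)z^{\kappa+2}f^2\,dz+o(\e).
$$
By \eqref{cheb}, this is at most $-c\,\e$ once $K$ is fixed large enough. This proves part (1).

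\subsection{A zero set crossing the boundary}\label{sub-cross}

First let $d=2$ and $\#=D$. Let $\Phi(x)=e^{-x_2+ix_1}$, let $\Omega$ be the image under $\Phi$ of the unit disc centered at $(0,1)$, and choose $\A$ with $\Phi^*\A=T(x_1)dx_2$. The zero curve is transversal to $\partial\Omega$, so \eqref{H1} and \eqref{H2} hold. Since $\Phi$ is conformal, in the dilated coordinates we have
$$
Q(u)=\int|(D+Tdx_2)u|^2,\qquad M(u)=\int e^{-2\e x_2}|u|^2.
$$
In the same way $\Lambda_1(\Phi(0,x_2))=\nu_0e^{2x_2}$. As $\Lambda_2\ge\Lambda_1$, we get $\Theta=\nu_0$. Extend $u$ by zero; its support lies in $\{x_2\ge0\}$. By the Fourier transform in $x_2$, \eqref{band} and \eqref{unc},
$$
Q(u)-\nu_0M(u)\ge\int(\nu(\xi)-\nu_0)|\hat u|^2+\nu_0\int(1-e^{-2\e x_2})|u|^2\ge c\,\e^{2/3}M(u).
$$

Now let $d\ge3$ and $\#=D$ or $N$. Write $x'=(x_2,\dots,x_d)$ and consider
\begin{equation}\label{exA}
\A=W(x')^{\frac{\kappa+2}2}\,T(x_1)\,dx_2,
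\end{equation}
with $W$ smooth and positive. The field vanishes exactly on $\{x_1=0\}$, to order $\kappa$. If this hyperplane meets $\partial\Omega$ transversally, then \eqref{H1}--\eqref{H3} hold. The model energies at $y$ are those of $T(x_1)dx_2$ multiplied by $W(y')$, or by $W(y')^{1/2}$ if $\#=\DN$. By \eqref{S2}, the energies of $T(x_1)dx_2$ have a positive lower bound independent of the half-space.

Take such a smooth $\Omega\subset\{x_d>0\}$ that agrees with this half-space near $0$, and let $W=1+x_d+K|x'|^2$. On the flat part of the boundary, slicing by planes parallel to the $(x_1,x_2)$-plane gives $\Lambda_2\ge\nu_0W=\Lambda_1$. For large $K$, it follows that $\Theta=\nu_0$ and that this value is attained only at $0$.

Use the identity chart at $0$, with $z=x_1$ and $s_1=x_d$, and let $u$ be given by Remark \ref{re-loc}. The same slicing shows that the density
$$
|\partial_1u|^2+\big|(D_2+W(\sigma)^{\frac{\kappa+2}2}T)u\big|^2-\nu_0W(\sigma)|u|^2
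$$
satisfies the hypothesis of Lemma \ref{lem-G}, with $p=2$. Hence
$$
Q(u)-\nu_0M(u)\ge\int_{x_d>0}\big(|\partial_du|^2+\nu_0\e x_d|u|^2\big)-C\e\ge c\,\e^{2/3}M(u)-C\e.
$$
The last step uses scaling and the positivity of the Neumann Airy operator. With \eqref{gs}, this proves part (2).

\subsection{The Dirichlet-to-Neumann problem in a $C^{1,1}$ domain}

Let $d\ge3$ and $\#=\DN$. We arrange for the local energy to have a conical minimum. For $f=f(x_1,t)$ on $\{t>0\}$ with $f\in H^1$ and $Tf\in L^2$, put
\begin{gather*}
q_{\tau,\xi}(f)=\int|(\partial_1-\tau\partial_t)f|^2+|\partial_tf|^2+(\xi+T(x_1))^2|f|^2,\\
m_\tau(f)=\sqrt{1+\tau^2}\int_{t=0}|f|^2.
\end{gather*}
Let $\Lambda(\tau,\xi)=\min q_{\tau,\xi}/m_\tau$. The substitution $t=x_3-\tau x_1$ and the Fourier transform show that $\Lambda(\tau)=\inf_\xi\Lambda(\tau,\xi)$ is the energy of $T(x_1)dx_2$ in $\{x_3>\tau x_1\}$.

For $|\tau|\le1$ we have $q_{\tau,\xi}(f)\ge c\|f\|^2$, where the norm is that of $H^1$. The trace map is compact on the form domain, and the lowest eigenvalue is simple by the maximum principle. So $\Lambda(\tau,\xi)$ and its normalized positive eigenfunction depend smoothly on $(\tau,\xi)$. Separation of variables gives $\Lambda(0,\xi)=\sqrt{\nu(\xi)}$, and $\Lambda(\tau,\xi)=(1+O(\tau))\Lambda(0,\xi)$ uniformly in $\xi$. By \eqref{band}, for small $\tau$ the minimum over $\xi$ is unique and non-degenerate, and $\Lambda(\tau)$ is smooth.

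For $\xi=\xi_0$, the function $f_0(x_1)\exp(-t\sqrt{\nu_0/(1+\tau^2)})$ has quotient $\sqrt{\nu_0}$. If $\tau\ne0$ it does not solve the Euler--Lagrange equation, because of the term $2\tau\partial_1\partial_t$. Hence $\Lambda(\tau)<\Lambda(0)$. We can therefore fix a small $\tau_0>0$ with $\Lambda'(\tau_0)<0$. Let $(\xi_1,f_1)$ be the minimizing pair at $\tau_0$.

Put $F_{\tau,\xi}=q_{\tau,\xi}-\Lambda(\tau_0)m_\tau$. Let $\Pi$ be the orthogonal projection in $H^1$ onto the complement of $f_1$. Then
\begin{equation}\label{F1}
F_{\tau_0,\xi}(f)\ge c\min\{1,|\xi-\xi_1|^2\}\|f\|^2+c\|\Pi f\|^2.
\end{equation}
Indeed, the first term comes from $F_{\tau_0,\xi}\ge(1-\Lambda(\tau_0)/\Lambda(\tau_0,\xi))q_{\tau_0,\xi}$. It dominates the second when $\xi$ is away from $\xi_1$. Near $\xi_1$, the spectral gap controls the distance from $f$ to the ground state line at $\xi$, and this line makes an angle $O(|\xi-\xi_1|)$ with $\C f_1$.

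The difference $F_{\tau_0-\eta,\xi}-F_{\tau_0,\xi}$ does not depend on $\xi$, and it is a smooth family of bounded forms on $H^1$. By the Feynman--Hellmann formula, its derivative at $\eta=0$, evaluated at $f_1$, is $-\Lambda'(\tau_0)m_{\tau_0}(f_1)>0$. So, for small $\eta\ge0$,
\begin{equation}\label{F2}
F_{\tau_0-\eta,\xi}(f)-F_{\tau_0,\xi}(f)\ge\eta\big(c\|f\|^2-C\|\Pi f\|^2\big).
\end{equation}

Let $s=(x_2,x_4,\dots,x_d)$ and $\phi=x_1\big(\tau_0-\sqrt{x_1^2+|s|^2}\big)$, which is a $C^{1,1}$ function. Let $\Omega$ be a bounded $C^{1,1}$ domain that equals $\{x_3>\phi\}$ near $0$ and whose boundary is transversal to $\{x_1=0\}$. Use the potential \eqref{exA} with $W\ge1$. On $\Gamma$ near $0$, the local energy is $W^{1/2}\Lambda(\tau_0-|s|)$. Choose $W$ equal to $1$ near $0$ and large outside a small neighborhood of $0$. Then $\Theta=\Lambda(\tau_0)$, and this value is attained only at $0$.

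Take the chart with $z=(x_3-\phi,x_1)$ and with $\delta$ small, and let $u$ be given by Remark \ref{re-loc}. In $\F^\e(u)$ we discard the derivatives in $x_4,\dots,x_d$. We use \eqref{F2} with $\eta=\e|s|\le C\delta$, and \eqref{F1} after a Fourier transform in $x_2$. The terms containing $\Pi$ have a nonnegative sum, so
$$
\F^\e(u)\ge c\int\min\{1,|\xi-\xi_1|^2\}\|\hat u\|^2+c\int\e|s|\,\|u\|^2.
$$
By \eqref{unc} and the trace inequality, this is at least $c\,\e^{2/3}M(u)$. Now \eqref{reduce} and \eqref{gs} give part (3). The proof of Theorem \ref{main3} is complete.

\subsection{The hypotheses on the field}\label{sub-hyp}

Let $d=2$. Suppose that the fields $\e^{-\kappa}\B(y_\e+\e x)$ converge locally uniformly, and that the domains $\e^{-1}(\Omega-y_\e)$ converge to the plane or, locally in $C^1$, to a half-plane. A fixed test function in the radial gauge shows that $\limsup E$ is at most the ground state energy of the limit. In the first two examples $\Omega$ is the unit disc.

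\medskip
\emph{Condition \eqref{H1}.} Let $B_{12}=x_1^2-x_2^4$. Then $\kappa_*=2$, $\Gamma_*=\{0\}$, and $\Theta_D=\Theta_N=\nu_0$. At $y_\e=(0,(\tau\e^2)^{1/4})$ the limiting field is $x_1^2-\tau$, with potential $(T(x_1)-\tau x_1)dx_2$. The energy of the pair $(\xi_0,f_0)$ has derivative $-2\int_\R(\xi_0+T)tf_0^2$ at $\tau=0$. This is negative as in \eqref{cheb}, since $T$ is increasing on $\R$. Hence $\limsup E<\Theta$ for $\#=D,N$.

\medskip
\emph{Condition \eqref{H2} for $\#=N$, and condition \eqref{H3}.} Let $B_{12}=b^\kappa$, where $b=x_1^2+x_2^2-x_1$ and $\kappa\ge1$. The zero set is a circle, on which $|\nabla b|=1$, and it touches $\partial\Omega$ from inside. Condition \eqref{H1} holds. Splitting $\R$ into two half-lines shows that $\nu_N\le\nu_0$. Therefore $\Theta_\#=\nu_\#$ for $\#=N,\DN$, in the notation of Subsection \ref{sub-bd}. Choose $y_\e\in\partial\Omega$ with $b(y_\e)=\tau\e$, where $\tau>0$. The limiting field is $\pm(t-\tau)^\kappa$ on $\{t>0\}$. With the potential $T(t-\tau)$, the energy of the minimizing pair $(\xi,f)$ has derivative $-2\int_0^\infty(\xi+T)t^\kappa f^2<0$ at $\tau=0$. Again $\limsup E<\Theta$.

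\medskip
\emph{Condition \eqref{H2} for $\#=D$.} Here no fixed power of $\e$ bounds the error. Fix an integer $n\ge2$. Let $\mathcal D\subset\{x_1>-x_2^{2n}\}$ be a small smooth domain that agrees with this set near $0$ and whose boundary is elsewhere transversal to $\{x_1=0\}$. Let $\Phi$ be conformal with $\Phi'(\zeta)=e^{\zeta^2/2}$, where $\zeta=x_1+ix_2$. Put $\Omega=\Phi(\mathcal D)$ and $\Phi^*\A=T(x_1)dx_2$. Then \eqref{H1} holds and $\Theta=\nu_0$. As in Subsection \ref{sub-cross}, $Q$ is the flat form, and now $M(u)=\int e^{\e^2(x_1^2-x_2^2)}|u|^2$.

Let $u$ be a ground state with $\int|u|^2=1$. By Remark \ref{re-decay}, $\int x_1^2|u|^2\le C$. Let $R=\e^{-1+1/(2n)}$, and take a partition $\chi_1^2+\chi_2^2=1$ in $x_2$ at scale $R$, with supports in $\{|x_2|\le2R\}$ and $\{|x_2|\ge R\}$. Then $\chi_1u$ is supported in $\{x_1\ge-4^n\}$. The Dirichlet energy of this half-plane exceeds $\nu_0$, by strict domain monotonicity for each $\xi$ and the growth of $\nu(\xi)$. Thus
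$$
Q(u)\ge\nu_0+c\int|\chi_1u|^2-CR^{-2},\qquad M(u)\le1+C\e^2-c\,\e^{1/n}\int|\chi_2u|^2.
$$
Since $R^{-2}=o(\e^{1/n})$, we conclude that $E\ge\Theta+c\,\e^{1/n}$.

\end{document}
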